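\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ques}[thm]{Question}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\wt}[1]{\lVert{#1}\rVert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Which functions are divergences of Morse geodesics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran realized every power $r^s$ with $s\geq 2$ as the divergence of a Morse geodesic in a $\CAT(0)$ group and left open which other functions occur. We answer this question for all $\CAT(0)$ groups in the range up to $r^3/\log r$: there the two known necessary conditions are sufficient, and a single group realizes every function that satisfies them. We also construct Morse geodesics whose divergence oscillates between $r^2$ and an arbitrarily high power of $r$. Finally, we give a formula for the divergence of the geodesics in any right-angled Coxeter group, and use it to determine the divergence spectrum of every such group below the exponential.
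\end{abstract}

\subjclass[2020]{20F65, 20F67, 20F55}
\maketitle

\section{Introduction}

Let $\gamma$ be a bi-infinite geodesic in a geodesic space. Its \emph{divergence} $\Div_\gamma(r)$ is the infimal length of a path from $\gamma(-r)$ to $\gamma(r)$ that avoids the open ball of radius $r$ about $\gamma(0)$. It is $\infty$ when no such path exists. We call $\gamma$ \emph{Morse} if quasi-geodesics with endpoints on $\gamma$ stay within a distance of $\gamma$ that depends only on their constants. The \emph{divergence spectrum} of a space is the set of functions equivalent to the divergence of one of its Morse geodesics; see Convention~\ref{conv} for the equivalence. This quasi-isometry invariant was introduced by Tran \cite{T1}. Answering a question of Behrstock and Dru\c{t}u \cite{BD}, he showed that each $r^s$ with $s\geq 2$ lies in the spectrum of some right-angled Coxeter group. He left the following problem open.

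\begin{ques}[see the introduction of \cite{T1}]\label{q}
Which functions lie in the divergence spectrum of a $\CAT(0)$ space, and in particular of a $\CAT(0)$ group?
\end{ques}

Two restrictions are known. In a $\CAT(0)$ space, a Morse geodesic has at least quadratic divergence \cite[Section 6]{BD}. Also, $\Div_\gamma(r)/r$ is nondecreasing, because radial projection from the outside of the $R$--ball to the $r$--sphere is $(r/R)$--Lipschitz. We therefore call a function $f$ \emph{admissible} if $r^2\preceq f$ and $f(r)/r$ is nondecreasing.

\begin{main}
\leavevmode
\begin{enumerate}
\item For each integer $d\geq 1$ there is a $\CAT(0)$ square complex $X_d$, with a free cocompact action of a group $G_d$, such that:
\begin{enumerate}
\item every admissible function $f\preceq r^3/\log r$ lies in the divergence spectrum of $X_d$;
\item some Morse geodesic $\gamma$ in $X_d$ satisfies
\[\liminf_{r\to\infty}\frac{\Div_\gamma(r)}{r^2}<\infty
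\quad\text{and}\quad
\limsup_{r\to\infty}\frac{\Div_\gamma(r)}{r^d}=\infty.\]
\end{enumerate}
\item For each right-angled Coxeter group $W$ there is an integer $h\geq 0$, computable from the defining graph, with the following property. Up to equivalence, the functions in the divergence spectrum of $W$ that do not dominate $e^r$ are exactly:
\begin{itemize}
\item $r^2$, provided that $h\geq 1$;
\item $r^k\mu(r)$, where $2\leq k\leq h$ is an integer and $\mu$ is any nondecreasing function with $1\leq\mu(r)\leq r$ for $r\geq1$.
\end{itemize}
If the divergence of the group $W$ is polynomial, then it is $r^{h+1}$, and the spectrum contains nothing else.
\end{enumerate}
\end{main}

Part (1a) answers Question~\ref{q} completely up to $r^3/\log r$, and part (2) answers it for right-angled Coxeter groups up to the exponential. Part (2) comes from a formula that applies to all geodesics, Morse or not (Theorem~\ref{formula}). We do not obtain a classification for general $\CAT(0)$ groups above $r^3/\log r$. Part (1b) shows that it would have to allow very irregular functions.

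The theorem also measures the strength of the spectrum as an invariant. Among right-angled Coxeter groups of polynomial divergence, it carries exactly the same information as Gersten's divergence \cite{G}. Among $\CAT(0)$ groups it sees more. By (2), a Morse geodesic in a right-angled Coxeter group that diverges quadratically along a sequence of scales does so at all scales. Hence, by (1b), $G_d$ is not quasi-isometric to any right-angled Coxeter group when $d\geq2$.

The closest earlier work is the following. Dani and Thomas \cite{DT} found right-angled Coxeter groups with divergence of every integer degree. Levcovitz introduced the hypergraph index \cite{L1} and proved that it determines the divergence of the group \cite{L2}. His lower bound comes from one periodic geodesic, studied with disk diagrams. We use his hierarchy of subgraphs, but replace the diagrams by a pigeonhole argument on hyperplanes that works for all geodesics. Tran \cite{T2} studied a different spectrum, built from lower divergence, for relatively hyperbolic groups. The idea of prescribing divergence through the frequency of special subwords is from \cite{T1}.

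The groups $G_d$ contain towers of exponentially distorted free subgroups like those of Barnard, Brady and Dani \cite{BBD}, made nonpositively curved by a device of Wise \cite{W1}. Brady and Tran \cite{BT1,BT2} earlier converted distortion into exotic divergence, for finitely presented groups and for subgroups of $\CAT(0)$ groups. Here we attach flats along a distorted subgroup in such a way that the group itself stays $\CAT(0)$. This produces short Morse segments that are very expensive to bypass at one scale, but whose cost grows only linearly at larger scales.

\section{Cube complexes and right-angled Coxeter groups}

\begin{conv}\label{conv}
We write $f\preceq g$, and say that $g$ \emph{dominates} $f$, if there is a constant $A$ with $f(r)\leq Ag(Ar)+Ar$ for all large $r$. The functions are \emph{equivalent}, written $f\sim g$, if each dominates the other. When $g(r)/r$ is nondecreasing, this is the relation used in \cite{T1}. The letters $c$ and $C$ denote positive constants that do not depend on the scale and may change from line to line.
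\end{conv}

\begin{rem}\label{robust}
Suppose that $r\leq r_1,r_2\leq R$, and that a path of length $\ell$ joins $\gamma(-r_1)$ to $\gamma(r_2)$ outside the open $r$--ball about $\gamma(0)$. Adding two subsegments of $\gamma$ gives $\Div_\gamma(r)\leq \ell+2R$. Consequently, two geodesics that correspond under a quasi-isometry, up to finite Hausdorff distance, have equivalent divergence. We may therefore work in the $1$--skeleton of a cube complex, with edge paths and the combinatorial metric. We write $B(p,\rho)$ for the closed ball.
\end{rem}

\begin{rem}\label{facts}
We call hyperplanes \emph{walls}, and use the following standard facts about $\CAT(0)$ cube complexes (see \cite{W2}).
\begin{enumerate}
\item A convex subcomplex $Y$ has a \emph{projection} $\pi$, with $d(x,y)=d(x,\pi x)+d(\pi x,y)$ for $y\in Y$. An edge whose wall crosses $Y$ is sent to an edge dual to the same wall. Every other edge is sent to a vertex.
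\item If a convex subcomplex $Y'$ meets $Y$, then $\pi(Y')=Y\cap Y'$. Thus a wall that crosses both $Y$ and $Y'$ crosses $Y\cap Y'$. Carriers of walls are convex.
\item Call an edge path \emph{straight} if it does not backtrack and no two consecutive edges span a square. A straight path is a convex geodesic in both metrics, and the walls that it crosses are nested.
\item Two disjoint walls that are not separated by a third wall are dual to edges with a common vertex.
\end{enumerate}
\end{rem}

\begin{defn}
Let $\Gamma$ be a finite simplicial graph with vertex set $S$. The \emph{right-angled Coxeter group} $W$ is generated by involutions $s\in S$, with adjacent vertices commuting. Its Cayley graph is the $1$--skeleton of a $\CAT(0)$ cube complex, the \emph{Davis complex} \cite{Da}. For $T\subset S$, the cosets of $W_T=\langle T\rangle$ are convex.

All edges dual to a wall have the same label, and crossing walls have adjacent labels. A \emph{non-edge} is a pair of distinct non-adjacent vertices of $\Gamma$. The labels of two walls as in Remark~\ref{facts}(4) form a non-edge. We write $D$ for the largest size of a clique, and $\supp\gamma$ for the set of labels on a path $\gamma$.
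\end{defn}

\begin{defn}\label{hier}
A subset of $S$ is \emph{wide} if it is a disjoint union $A\cup B$, where each of $A$ and $B$ contains a non-edge and every vertex of $A$ is adjacent to every vertex of $B$. Let $\cT_0$ be the family of maximal wide sets.

Suppose that $\cT_{k-1}$ has been defined. Two of its members are \emph{linked} if they share a non-edge. A \emph{$k$--cluster} is a class $\cC\subset\cT_{k-1}$ of the equivalence relation generated by linking. Let $T(\cC)$ consist of the vertices in the members of $\cC$, together with every vertex that is adjacent to both vertices of a non-edge contained in a member of $\cC$. Let $\cT_k$ be the family of all sets $T(\cC)$.

A subset of $S$ is \emph{$k$--small} if it is a clique or lies in a member of $\cT_k$. It is \emph{$(-1)$--small} if it is a clique.
\end{defn}

Each member of $\cT_{k-1}$ contains a maximal wide set and lies in a member of $\cT_k$. The members of $\cT_k$ are the hyperedges of Levcovitz's $k$th hypergraph that contain a wide set. His \emph{hypergraph index} is the least $k$ with $S\in\cT_k$.

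\begin{defn}
The \emph{level} of a bi-infinite geodesic $\gamma$ in the Cayley graph of $W$ is the least $k\geq 0$ such that $\supp\gamma$ is $k$--small, or $\infty$ if there is none.

For a cluster $\cC$, let $\abs{g}_\cC$ be the word length of $g\in W$ with respect to the generating set $S\cup\bigcup_{T\in\cC}W_T$. If $\gamma$ has finite level $k\geq 1$, put
\[m_\gamma(r)=\min\bigl\{\abs{\gamma(-r)^{-1}\gamma(r)}_\cC : \cC\text{ is a $k$--cluster and }\supp\gamma\subset T(\cC)\bigr\}.\]
\end{defn}

Projecting onto the convex hull of a subsegment shows that $m_\gamma$ is nondecreasing. Clearly $1\leq m_\gamma(r)\leq 2r$ for integers $r\geq1$.

\begin{thm}\label{formula}
Let $\gamma$ be a bi-infinite geodesic of level $k$ in the Cayley graph of a right-angled Coxeter group. If $k=0$, then $\Div_\gamma\sim r$. If $k=\infty$, then $e^r\preceq\Div_\gamma$. In all other cases,
\[\Div_\gamma\sim r^k\,m_\gamma(r).\]
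\end{thm}

\section{Proof of the Main Theorem: square complexes}

Fix $d\geq 1$. We first construct the complex and a family of Morse geodesics in it. We then bound their divergence from above and from below.

\begin{defn}\label{group}
We choose disjoint alphabets $N_0=\{t\},N_1,\dots,N_d$ inductively. Given $N_{k-1}$, choose integers $s_{x,1}<\dots<s_{x,36}$ for each $x\in N_{k-1}$, so that the differences $s_{x,i+1}-s_{x,i}$, over all $x$ and $i$, are distinct powers of $2$. Let $N_k$ be a copy of $\mathbb Z/n_k$, where $n_k$ exceeds four times the largest difference. For $y\in N_k$, let $W_{x,y}$ be the positive word of length $36$ whose $i$th letter is $y+s_{x,i}\in N_k$. Put
\begin{align*}
H&=\langle N_0\cup\dots\cup N_d \mid xyx^{-1}=W_{x,y}\ \ (x\in N_{k-1},\ y\in N_k,\ 1\leq k\leq d)\rangle,\\
G_d&=\langle H,\ z,\ u_y,v_y\ (y\in N_d)\mid u_yy=yv_y,\ [z,u_y]=[z,v_y]=1\rangle.
\end{align*}

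We subdivide the presentation complex into squares. The boundary of a $2$--cell of $H$ consists of a path $c_0,c_1,\dots,c_{36}$ reading $W_{x,y}$ and a path $c_0,a,b,c_{36}$ reading $xyx^{-1}$. Cut the cell along the eight chords
\[c_0c_4,\quad c_0c_8,\quad ac_{12},\quad ac_{16},\quad bc_{20},\quad bc_{24},\quad c_{36}c_{28},\quad c_{36}c_{32}.\]
Each of the nine resulting polygons has at least five sides. Cut each polygon into squares by joining its center to the midpoints of its sides. Cut each cell $u_yy=yv_y$ into two squares, by joining the midpoints of its two $y$--sides. The commutator cells are already squares.

Let $X_d$ be the universal cover, and let $Y\subset X_d$ be a component of the preimage of the complex of $H$. An \emph{$N_d$--edge} is a lift of the loop of a letter of $N_d$. It consists of two edges of $X_d$, its \emph{halves}. In the link of the base vertex, the two ends of a letter of $N_k$ are said to have \emph{height} $k$.
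\end{defn}

\begin{lem}\label{npc}
The complex $X_d$ is $\CAT(0)$, and $Y$ is convex and hyperbolic. In the link of the base vertex, each of the following pairs is at distance at least $3$:
\begin{enumerate}
\item two ends of different heights;
\item the two ends of one letter of $H$;
\item an end of height less than $d$ and an end of $z$, $u_y$ or $v_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the link in the complex of $H$. Each of the corners $c_0,a,b,c_{36}$ contributes a path of length $3$ between ends of consecutive heights. Every other corner corresponds to a subword $yy'$ of a word $W_{x,\cdot}$. It contributes a path of length $1$ or $2$ from the terminal end of $y$ to the initial end of $y'$. Here $y'-y$ is one of the chosen differences, so $y'\neq y$.

The corners of the second kind form a bipartite graph. This graph has no double edge, since the differences are distinct. It has no $4$--cycle, since a sum of two powers of $2$ determines its summands. A cycle that uses a corner of the first kind uses at least two of them. Hence this link has girth at least $6$, and (1) and (2) hold in it.

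The new cells join the initial end of $y\in N_d$ to both ends of $u_y$, and the terminal end of $y$ to both ends of $v_y$. They also join both ends of $z$ to all ends of the $u_y$ and $v_y$. The added graph is bipartite, and distinct old vertices are at distance at least $4$ in it. So the full link has girth at least $4$, the old link is a full subgraph, and (1)--(3) hold.

The link of the center of a polygon is a cycle of length at least $5$. The link of the midpoint of a side is a complete bipartite graph. Thus $X_d$ is $\CAT(0)$ and $Y$ is convex. Every square of $Y$ contains the center of a polygon, so $Y$ contains no flat plane. It is hyperbolic by the Flat Plane Theorem \cite[III.H.1.5]{BH}.
\end{proof}

Let $P_k$ be the subgroup generated by $N_k\cup\dots\cup N_d$.

\begin{lem}\label{alg}
Each $N_k$ freely generates a free subgroup of $H$. There is a constant $C_0$ with the following property. Let $1\leq k\leq d-1$, and let $Q,Q'$ be cosets of $P_{k+1}$ that lie in different cosets of $P_k$. Then, for $L\geq 1$, the set of points of $Y$ within distance $L$ of both $Q$ and $Q'$ has diameter at most $C_0L$.
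\end{lem}

\begin{proof}
For fixed $x$, the words $W_{x,y}$ have distinct first letters and distinct last letters. So $y\mapsto W_{x,y}$ defines an injective endomorphism of the free group $F(N_k)$. Thus $H$ is built from $P_d=F(N_d)$ by successive multiple HNN extensions, with stable letters $N_{d-1},\dots,N_0$. This gives the first claim.

Let $H_k$ be the group presented by the letters $N_0\cup\dots\cup N_k$ and the relations among them. Then $H=H_k*_{F(N_k)}P_k$. It suffices to argue in the Cayley graph of $H$, which is quasi-isometric to $Y$. By Bass--Serre theory, there is a coset $E$ of $F(N_k)$ that meets every path from $Q$ to $Q'$.

Killing $N_{k+1},\dots,N_d$ defines a $1$--Lipschitz retraction $\theta\colon H\to H_k$. It is constant on $Q$ and preserves distances between points of $E$. A point within $L$ of both $Q$ and $Q'$ is within $L$ of a point $e\in E$, and then $d(\theta e,\theta Q)\leq 2L$. Any two such points $e$ are therefore at most $4L$ apart. So the set in question has diameter at most $6L$.
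\end{proof}

\begin{defn}
Fix letters $y_k\in N_k$, with $y_0=t$. A \emph{pattern} with parameter $j\geq 1$ is a word of one of two types:
\begin{itemize}
\item[(I)] the word $y_{d-1}^{\,j}\,y_d\,y_{d-1}^{-j}$;
\item[(II)] the word $\omega_d$, where $\omega_0=t^j$ and $\omega_k=\omega_{k-1}\,y_k\,\omega_{k-1}^{-1}$.
\end{itemize}
A pattern $w$ has length $O(j)$. By induction it represents the same element as a positive word in $N_d$. The length of that word is the \emph{weight} $\wt{w}$. A pattern of type I has weight $36^j$.

A \emph{pattern geodesic} is a bi-infinite path $\gamma$ labeled $\cdots zw_{-1}zw_0zw_1z\cdots$, where the $w_i$ are patterns and $w_0$ starts at the identity vertex $o=\gamma(0)$.
\end{defn}

\begin{prop}\label{upperX}
Every pattern geodesic $\gamma$ is a Morse geodesic. If a subpath $\gamma[-r_1,r_2]$ with $r\leq r_1,r_2\leq 2r$ is labeled $w_az\cdots zw_b$, then
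\[\Div_\gamma(r)\leq Cr\sum_{i=a}^b\wt{w_i}.\]
\end{prop}

\begin{proof}
By Lemma~\ref{npc}, whenever $\gamma$ passes through a lift of the base vertex, its two edges there are at distance at least $3$ in the link. In particular $\gamma$ is straight. The carriers of the walls dual to two such edges meet in a single vertex, so no wall crosses both walls. Such pairs of walls occur along $\gamma$ with bounded gaps. A geodesic with this property is contracting, and hence Morse, by \cite[Theorems 4.2 and 2.14]{CS}.

Replace each pattern by its positive word in $N_d$. We obtain a word in $N_d\cup\{z\}$ that leads from $\gamma(-r_1)$ to $\gamma(r_2)$ and has at most $2\sum\wt{w_i}$ letters. Let $g$ be a group element visited by this word, and put $R=4r$. We use three kinds of moves, in which $u$ and $u'$ are any of the letters $u_y,v_y$:
\begin{itemize}
\item from $gu_y^R$ to $gyv_y^R$, along one $N_d$--edge;
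\item from $gu^R$ to $gzu^R$, along one edge;
\item from $gu^R$ to $gu'^R$, through $gu^Rz^R$, $gz^R$ and $gu'^Rz^R$, with length $4R$.
\end{itemize}

Let $\chi$ be the total exponent sum of the letters $u_y,v_y$, and let $\chi_z$ be the exponent sum of $z$. Both are homomorphisms, and both extend to $1$--Lipschitz functions on the vertices of $X_d$. We have $\chi(g)=0$ and $\abs{\chi_z(g)}\leq 2r$. At every point of every move, either $\chi=R$ or $\chi_z\geq 2r$. So the moves avoid $B(o,r)$.

These moves join $\gamma(-r_1)u^R$ to $\gamma(r_2)u^R$ with total length at most $Cr\sum\wt{w_i}$. By Lemma~\ref{npc}(3), each of the segments $\gamma[-r_1,0]$ and $\gamma[0,r_2]$ stays straight when $u^R$ is attached at its outer end. So the two paths labeled $u^R$ move away from $o$. Now apply Remark~\ref{robust}.
\end{proof}

The next lemma says that, close to a pattern, a detour can make progress only along $N_d$--edges, and that each such edge costs about the radius.

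\begin{lem}\label{proj}
Let $\gamma$ be a pattern geodesic and $\rho\geq 4$ an integer. Let $\alpha$ be an edge path from $\gamma(-4\rho)$ to $\gamma(4\rho)$ outside the open ball of radius $4\rho$ about $o$. For each $i$ such that $zw_iz$ lies in $\gamma[-\rho,\rho]$, let $p_i$ be the first vertex of $w_i$, and let $Y_i$ be the translate of $Y$ containing $w_i$.

Then there are non-overlapping subpaths $\alpha_i$ of $\alpha$, and edge paths $\beta_i$ in $Y_i$ without backtracking, with the following properties.
\begin{enumerate}
\item $\beta_i$ has the same endpoints as $w_i$, and $\abs{\beta_i}\leq\abs{\alpha_i}$.
\item Every edge of $\beta_i$ in $B(p_i,\rho)$ is a half of an $N_d$--edge.
\item If $\beta_i$ traverses edges of $B(p_i,\rho)$ exactly $n$ times, then $\abs{\alpha_i}\geq\rho(n-2)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The walls dual to the $z$--edges of $\gamma$ are nested. Let $\alpha_i$ be the part of $\alpha$ between its first crossing of the $z$--wall before $w_i$ and its first crossing of the $z$--wall after $w_i$. No square contains both a $z$--edge and an edge of $Y_i$. So the carriers of these two walls meet $Y_i$ only in the endpoints of $w_i$. By Remark~\ref{facts}(2), the projection of $\alpha_i$ to $Y_i$ joins these endpoints. Let $\beta_i$ be this projection with its backtracks deleted. This gives (1).

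Let $e$ be an edge of $\alpha$ that projects to an edge $\bar e$ in $B(p_i,2\rho)$. Since $d(p_i,\alpha)\geq 3\rho$, we have $d(e,Y_i)\geq\rho$. The edges $e$ and $\bar e$ are dual to the same wall $V$, so they are joined by a strip of squares. The first square of this strip contains $\bar e$ and is not in $Y_i$. It therefore comes from a relation $u_yy=yv_y$, and $\bar e$ is a half of an $N_d$--edge $E$. This proves (2).

Let $L$ be the wall of that square other than $V$. It separates $e$ from $Y_i$, and its carrier meets $Y_i$ exactly in $E$. Every wall $M$ that separates $e$ from $Y_i$ crosses $V$. As $X_d$ is $2$--dimensional, $M$ does not cross $L$. So either $M=L$, or $L$ separates $M$ from $Y_i$.

Suppose that another edge $e'$ of $\alpha$ projects to an edge $\bar e'$, and that one of these walls $M$ separates $e'$ from $Y_i$. Then so does $L$. Hence the wall of $e'$ crosses both $L$ and $Y_i$, which forces $\bar e'\subset E$. Thus, if $\bar e'\not\subset E$, all the walls $M$ separate $e$ from $e'$, and $d(e,e')\geq\rho$.

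Now take three consecutive edges of $\beta_i$, the first of which is in $B(p_i,\rho)$. They all lie in $B(p_i,2\rho)$. They are not all halves of one $N_d$--edge, because $\beta_i$ does not backtrack. So the part of $\alpha_i$ between the preimages of the first and the third has length at least $\rho$. There are at least $n-2$ such triples, and each edge of $\alpha_i$ is counted at most twice. This proves (3).
\end{proof}

\begin{prop}\label{lowerX}
In the setting of Lemma~\ref{proj}, let $w_i$ have parameter $j$.
\begin{enumerate}
\item If $w_i$ has type I, then $\abs{\alpha_i}\geq\frac14\rho\min\{\rho,\wt{w_i}\}$.
\item If $w_i$ has type II, $\rho=j^2$ and $j$ is large, then $\abs{\alpha_i}\geq c\rho^{d+1}/(\log\rho)^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\beta=\beta_i$ and $p=p_i$, and translate so that $Y_i=Y$. Call an edge \emph{near} if it lies in $B(p,\rho)$. Let $n$ be the number of near edges of $\beta$, counted with multiplicity.

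(1) If $\beta$ leaves $B(p,\rho)$, then $n\geq\rho$. Otherwise $\beta$ spells a reduced word in $N_d$ representing $w_i$. Since $N_d$ is a free basis, $n=2\wt{w_i}$. Now use Lemma~\ref{proj}(3).

(2) We may assume that $\abs\beta\leq\rho^{d+1}$. Let triangles in the $1$--skeleton of $Y$ be $\delta$--slim. By \cite[III.H.1.6]{BH}, there is $K=C\log\rho\geq 10\delta+2$ such that every geodesic between two vertices of $\beta$ lies within $K$ of the subpath of $\beta$ between them. Put
\[\Lambda=(3C_0+6)K,\qquad M=\Bigl\lfloor\frac{\rho}{2d\Lambda}\Bigr\rfloor-1,\qquad \rho_k=\rho\Bigl(1-\frac{k}{2d}\Bigr).\]
We count the midpoint of an $N_d$--edge as belonging to every coset that contains the ends of this edge.

\smallskip
\emph{Claim. Let $1\leq k\leq d$. If a subpath of $\beta$ has at most $M^k$ near edges, then its vertices in $B(p,\rho_k)$ lie in a single coset of $P_{d+1-k}$.}
\smallskip

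For $k=1$, the subpath has too few near edges to leave $B(p,\rho)$ between two such vertices. So they are joined by halves of $N_d$--edges.

Assume the claim for some $k<d$, and consider a subpath with at most $M^{k+1}$ near edges. Cut it into at most $M$ pieces $\eta_l$, each with at most $M^k$ near edges. By the choice of $M$, there is an interval $(s,s+\Lambda]\subset[\rho_{k+1},\rho_k]$ that contains none of the numbers $d(p,\eta_l)$. Call $\eta_l$ \emph{deep} if $d(p,\eta_l)\leq s$. Only deep pieces meet $B(p,\rho_{k+1})$. For a deep piece $\eta_l$, let $Q_l$ be the coset of $P_{d+1-k}$ containing its vertices in $B(p,\rho_k)$. It is enough to show that the cosets of two successive deep pieces $\eta_l,\eta_{l'}$ lie in one coset of $P_{d-k}$.

Let $x$ be the last vertex of $\eta_l$ and $x'$ the first vertex of $\eta_{l'}$. If $l'=l+1$ and $x\in B(p,\rho_k)$, then $Q_l=Q_{l'}$. Otherwise, the subpath from $x$ to $x'$ avoids $B(p,s+\Lambda)$, so a geodesic $[x,x']$ avoids $B(p,s+\Lambda-K)$.

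Let $a$ and $b$ be the points of a geodesic $[p,x]$ at distances $s+K$ and $s+\Lambda-4K$ from $p$. They are far from $[x,x']$, so they lie within $\delta$ of $[p,x']$. Choose vertices $q\in\eta_l$ and $q'\in\eta_{l'}$ in $B(p,s)$. The triangles $pqx$ and $pq'x'$ are slim, so $a$ and $b$ lie within $2\delta$ of both $[q,x]$ and $[q',x']$. Hence they lie within $2K$ of vertices of both $\eta_l$ and $\eta_{l'}$. These vertices are in $B(p,\rho_k)$. So $a$ and $b$ lie within $3K$ of both $Q_l$ and $Q_{l'}$. Since $d(a,b)=\Lambda-5K>3C_0K$, Lemma~\ref{alg} completes the proof of the claim.

\smallskip
Suppose now that $n\leq M^d$. Then all vertices of $\beta$ in $B(p,\rho/2)$ lie in $pP_1$. The geodesic $w_i$ passes through $pt^j$, so some vertex of $\beta$ is within $K$ of $pt^j$. For large $j$ this vertex lies in $B(p,\rho/2)$, and hence in $pP_1$. The exponent sum of $t$ is a homomorphism $H\to\mathbb Z$ that vanishes on $P_1$. It follows that $j\leq C\log\rho$, which is false for large $j$ because $\rho=j^2$. Therefore $n>M^d$, and Lemma~\ref{proj}(3) gives the result.
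\end{proof}

\section{Proof of the Main Theorem: right-angled Coxeter groups}

We prove Theorem~\ref{formula}, beginning with the upper bound. Fix a base vertex $o$ in the Cayley graph of $W$.

\begin{prop}\label{upperW}
Let $\lambda,R\geq 1$ be integers. Let $p,q$ be vertices whose distances from $o$ lie in $[R,\lambda R]$, and put $g=p^{-1}q$. Then $p$ and $q$ are joined, outside the open $R$--ball about $o$, by a path of length at most:
\begin{enumerate}
\item $CR$, if $g\in W_T$ for some $T\in\cT_0$;
\item $CR^k(\abs g_\cC+1)$, if $g\in W_{T(\cC)}$ for some $k$--cluster $\cC$.
\end{enumerate}
The constant $C$ depends only on $\Gamma$, $k$ and $\lambda$.
\end{prop}

\begin{proof}
For a non-edge $\{a,b\}$, each coset $xW_{\{a,b\}}$ is a convex line. So at least one of the two rays from $x$ in this line moves monotonically away from $o$.

(1) Write $W_T=W_A\times W_B$, where $A$ and $B$ each contain a non-edge, and write $g=g_Ag_B$. Choose $u\in W_A$ and $v\in W_B$ of length $10\lambda R$, so that the paths from $p$ to $pu$ and from $q$ to $qv$ move away from $o$. Travel from $p$ to $pu$, then to $pug_Bv$ using letters of $B$, then to $qv$ using letters of $A$, and finally to $q$. The two middle legs stay at distance at least $8\lambda R$ from $p$.

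(2) We use induction on $k$. Since $\abs g_\cC\leq\abs g\leq 2\lambda R$, the previous case of the proposition, applied with $13\lambda$ in place of $\lambda$, gives the following.
\begin{quote}
$(*)$ Let $T\in\cC$. Two vertices in one coset of $W_T$, whose distances from $o$ lie in $[R,13\lambda R]$, are joined outside the open $R$--ball by a path of length at most $CR^k$.
\end{quote}

Take a shortest expression of $g$ in the generating set that defines $\abs{\cdot}_\cC$, and project the corresponding path to the convex hull of $\{p,q\}$. We obtain vertices $p=y_0,\dots,y_m=q$ within $3\lambda R$ of $o$, where $m\leq\abs g_\cC$. Each $y_{i-1}^{-1}y_i$ is either an element of some $W_T$ with $T\in\cC$, or a letter of $T(\cC)$.

The \emph{far points} of $y_i$ are the vertices $y_i(ab)^{5\lambda R}$, where $(a,b)$ is an ordered non-edge contained in a member of $\cC$. Their distances from $o$ lie in $[7\lambda R,13\lambda R]$. By $(*)$ and the definition of a cluster, any two far points of $y_i$ are joined at cost at most $CR^k$.

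If $y_{i-1}^{-1}y_i\in W_T$ with $T\in\cC$, then $(*)$ joins a far point of $y_{i-1}$ to a far point of $y_i$. Otherwise $y_{i-1}^{-1}y_i$ is a letter that commutes with both vertices of a non-edge in a member of $\cC$, and the corresponding far points are adjacent. Finally, each of $p$ and $q$ is joined to one of its far points by a path moving away from $o$.
\end{proof}

For the lower bound we sort the walls by their distance from $o$, measured in nested walls.

\begin{defn}
The \emph{depth} of a wall $V$ is the largest $n$ for which there are walls $V_1,\dots,V_n=V$, each separating $o$ from the next. The \emph{depth} of a vertex is the largest depth of a wall that separates it from $o$. For an edge path $\alpha$, let $A_s(\alpha)$ be the set of labels of the walls of depth at most $s$ that $\alpha$ crosses.
\end{defn}

Walls of equal depth that separate $o$ from a vertex $x$ cross each other. Hence $x$ has depth at least $d(o,x)/D$. Put $\kappa=4(D+2)$.

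\begin{lem}\label{gap}
Let $k,\sigma\geq 0$ and $n\geq 1$ be integers. Let $\alpha$ be a concatenation of at most $n$ edge paths $\alpha_l$. Suppose that all vertices of $\alpha$ have depth at least $\sigma+\kappa n$, and that each $A_{\sigma+\kappa n}(\alpha_l)$ is $(k-1)$--small. Then $A_\sigma(\alpha)$ is $k$--small.

If moreover $k\geq 1$ and $A_\sigma(\alpha)$ is not a clique, then there is a $k$--cluster $\cC$ such that $A_\sigma(\alpha)\subset T(\cC)$ and each $A_\sigma(\alpha_l)$ is a clique or lies in a member of $\cC$.
\end{lem}

\begin{proof}
\emph{Choice of a window.} Let $g_l\in\mathbb N\cup\{\infty\}$ be the least $s$ such that $\alpha_l$ crosses two disjoint walls of depth at most $s$. The walls of depth less than $g_l$ crossed by $\alpha_l$ cross each other, so there are at most $D$ of them. For every $l$, mark $g_l$ and the depths of these walls. At most $(D+1)n$ integers are marked. So the interval $(\sigma,\sigma+\kappa n]$ contains four consecutive unmarked integers $s+1,\dots,s+4$.

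Call $\alpha_l$ \emph{active} if $g_l\leq s$. If $\alpha_l$ is inactive, then $A_s(\alpha_l)$ is a clique, and $\alpha_l$ crosses no wall with depth in $\{s+1,\dots,s+4\}$.

Every vertex $x$ of $\alpha$ has a \emph{chain}: nested walls $L_1,\dots,L_4$ of depths $s+1,\dots,s+4$ that separate $o$ from $x$. No wall separates $L_i$ from $L_{i+1}$, so their labels form a non-edge $e_i$, for $i=1,2,3$. We shall use the following observation.
\begin{quote}
$(**)$ If $L_i$ separates $o$ from all of $\alpha_l$, then $L_i$ crosses every wall of depth at most $s$ that $\alpha_l$ crosses.
\end{quote}
Indeed, $L_i$ would otherwise separate $o$ from that wall, whose depth would then exceed $s$.

\emph{No active piece.} Suppose that every $\alpha_l$ is inactive. Then a single chain separates $o$ from all of $\alpha$. By $(**)$, every vertex of $A_s(\alpha)$ is adjacent to both vertices of $e_1$. So $A_s(\alpha)$ is a clique or lies in a wide set. In the second case, for $k\geq1$, take $\cC$ to be the cluster of a member of $\cT_{k-1}$ containing this wide set. The lemma follows in this case.

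\emph{Active pieces.} Let $\alpha_l$ be active, so that it crosses two disjoint walls of depth at most $s$. A wall that separates these two is also crossed by $\alpha_l$. It separates $o$ from one of them, so it also has depth at most $s$. We may therefore choose the two walls so that no wall separates them. Their labels then form a non-edge $\{a,b\}$. Hence $k\geq 1$, and $A_{\sigma+\kappa n}(\alpha_l)$ lies in some $T_l\in\cT_{k-1}$. Let $\cC_l$ be the cluster of $T_l$.

Take a chain of any vertex of $\alpha_l$. Those of its walls that $\alpha_l$ does not cross form an initial segment of the chain, and by $(**)$ their labels are adjacent to $a$ and $b$. The labels of the remaining walls lie in $T_l$. So, with at most one exception, each $e_i$ either lies in $T_l$ or forms a wide set together with $\{a,b\}$. Such a wide set lies in a member of $\cT_{k-1}$ that is linked to $T_l$. Thus at least two of $e_1,e_2,e_3$ lie in members of $\cC_l$.

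\emph{Linking the pieces.} Let $\alpha_l$ and $\alpha_{l'}$ be successive active pieces. The inactive pieces between them cross no wall of any chain. So a chain of the last vertex of $\alpha_l$ is also a chain of the first vertex of $\alpha_{l'}$. Some $e_i$ then lies both in a member of $\cC_l$ and in a member of $\cC_{l'}$. Hence all active pieces have the same cluster $\cC$.

Finally, consider a maximal run of inactive pieces. It shares a vertex with an active piece, and a chain of this vertex separates $o$ from the whole run. One of its non-edges $e_i$ lies in a member of $\cC$. By $(**)$, the label of each wall of depth at most $s$ crossed by the run is adjacent to both vertices of $e_i$. So this label lies in $T(\cC)$. Therefore $A_s(\alpha)\subset T(\cC)$, and the lemma follows because $s\geq\sigma$.
\end{proof}

\begin{lem}\label{short}
Let $k\geq -1$, $\sigma\geq0$ and $n\geq 1$. Let $\alpha$ be an edge path of length at most $n^{k+1}$, all of whose vertices have depth at least $\sigma+(k+1)\kappa n$. Then $A_\sigma(\alpha)$ is $k$--small.
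\end{lem}

\begin{proof}
For $k=-1$ the path has at most one edge. For $k\geq0$, cut $\alpha$ into at most $n$ paths of length at most $n^k$. Apply the inductive hypothesis to each of them, with $\sigma+\kappa n$ in place of $\sigma$, and then apply Lemma~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $o=\gamma(0)$. The upper bounds are Proposition~\ref{upperW} with $\lambda=1$, and the lower bound for level $0$ is trivial.

Let $r$ be large, and let $\alpha$ join $\gamma(-r)$ to $\gamma(r)$ outside the open $r$--ball about $o$. Put $\sigma=\lfloor r/2D\rfloor$, so that all vertices of $\alpha$ have depth at least $2\sigma$. Every wall crossed by $\gamma[-\sigma,\sigma]$ has depth at most $\sigma$ and is crossed by $\alpha$. Since $r$ is large, it follows that $\supp\gamma\subset A_\sigma(\alpha)$.

If $\gamma$ has level $\infty$, apply Lemma~\ref{short} with $n=2$ and $k+1=\lfloor\sigma/2\kappa\rfloor$. As $\supp\gamma$ is not $k$--small, we get $\abs\alpha>2^{k+1}$, which is exponential in $r$.

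Suppose that $\gamma$ has finite level $k\geq 1$, and put $n=\lfloor\sigma/((k+1)\kappa)\rfloor$. This is comparable to $r$. Since $\supp\gamma$ is not $(k-1)$--small, Lemma~\ref{short} gives $\abs\alpha>n^k$. If $\abs\alpha>n^{k+1}$, then $\abs\alpha\geq cr^km_\gamma(\sigma)$, because $m_\gamma(\sigma)\leq2\sigma$.

Otherwise, cut $\alpha$ into $q=\lceil\abs\alpha/n^k\rceil\leq n$ paths $\alpha_l$ of length at most $n^k$. By Lemma~\ref{short}, each $A_{\sigma+\kappa n}(\alpha_l)$ is $(k-1)$--small. Lemma~\ref{gap} provides a $k$--cluster $\cC$ with $\supp\gamma\subset T(\cC)$, such that each $A_\sigma(\alpha_l)$ is a clique or lies in a member of $\cC$.

Project $\alpha$ to the convex hull of $\gamma[-\sigma,\sigma]$. The result is a path from $\gamma(-\sigma)$ to $\gamma(\sigma)$, in which the image of $\alpha_l$ has all its labels in $A_\sigma(\alpha_l)$. Therefore
\[m_\gamma(\sigma)\leq Dq\leq 2D\abs\alpha/n^k.\]
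In both cases $\abs\alpha\geq cr^km_\gamma(\sigma)$, as required.
\end{proof}

It remains to decide which levels and which functions $m_\gamma$ occur for Morse geodesics.

\begin{defn}
For $k\geq 1$, a member of $\cT_k$ is \emph{new} if it lies in no member of $\cT_{k-1}$. Let $h$ be the largest $k$ for which $\cT_k$ has a new member, or $0$ if there is no such $k$. The \emph{core} $T^\circ$ of a set $T\subset S$ is the union of the non-edges contained in $T$.
\end{defn}

The number $h$ is finite, because each new member enlarges the family of small subsets of $S$.

\begin{lem}\label{new}
\leavevmode
\begin{enumerate}
\item $\cT_k$ has a new member for each $k$ with $1\leq k\leq h$.
\item If $T\subset S$ contains a non-edge and lies in no wide set, then the non-edges of $T$ form a connected graph on $T^\circ$, and $T^\circ$ lies in no wide set.
\item If $T(\cC)\in\cT_k$ is new, then its core is not $(k-1)$--small. If also $k\geq 2$, then some member of $\cC$ lies in no wide set.
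\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\cT_k$ has no new member. Then each $T(\cC)$ lies in some $U\in\cT_{k-1}$. This $U$ is linked to the members of $\cC$, so $U\in\cC$ and $T(\cC)=U$. Thus $\cT_k$ consists of one member from each $k$--cluster. No two of these are linked, and $T(\{U\})\subset T(\cC)=U$. Hence $\cT_{k+1}=\cT_k$, and no later family has a new member.

(2) If the graph of non-edges were disconnected, then $T$ would be wide. Suppose that $T^\circ$ lies in a wide set $A\cup B$. By connectedness we may assume that $T^\circ\subset A$. Then $T\cup B$ is wide, with factors $T^\circ$ and $B\cup(T\setminus T^\circ)$. This is a contradiction.

(3) Let $T=T(\cC)$, and suppose that $T^\circ\subset U\in\cT_{k-1}$. Then $U$ is linked to the members of $\cC$, so $U\in\cC$ and $U\subset T$. The set $U$ contains a maximal wide set. Each vertex of $T\setminus T^\circ$ is adjacent to all other vertices of $T$, so it belongs to this wide set by maximality. Hence $T=U$, and $T$ is not new.

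Suppose that every member of $\cC$ lies in a wide set. Then every member is itself a maximal wide set, and $\cC$ lies in a single $1$--cluster. So $T$ lies in a member of $\cT_1$, and it is not new if $k\geq 2$.
\end{proof}

\begin{prop}\label{realize}
If $h\geq 1$, then $W$ has a Morse geodesic with divergence equivalent to $r^2$. If $2\leq k\leq h$, and $\mu$ is nondecreasing with $1\leq\mu(r)\leq r$ for $r\geq1$, then $W$ has a Morse geodesic with divergence equivalent to $r^k\mu(r)$.
\end{prop}

\begin{proof}
Let $1\leq k\leq h$, and let $T=T(\cC)\in\cT_k$ be new. If $k\geq 2$, let $U\in\cC$ be a member that lies in no wide set. If $k=1$, let $U=T$. Then $U^\circ\subset T^\circ$. By Lemma~\ref{new}(2), there are closed walks along non-edges, based at a common vertex, that visit exactly the vertices of $U^\circ$ and of $T^\circ$ respectively. Let $u$ and $v$ be the words that they spell, with the final letter omitted.

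Let $\gamma$ be labeled by any bi-infinite sequence of the blocks $u$ and $v$ in which $v$ occurs. Then $\gamma$ is straight, and it has level $k$ by Lemma~\ref{new}(3).

We show that $\gamma$ is Morse. Let $o$ be any vertex of $\gamma$, and let $\alpha$ join the two points of $\gamma$ at distance $r$ from $o$ outside the open $r$--ball. Put $\sigma=\lfloor r/2D\rfloor$ and $n=\lfloor\sigma/\kappa\rfloor$, and cut $\alpha$ into $\lceil\abs\alpha/n\rceil$ paths of length at most $n$. Project them to the segment of $\gamma$ of radius $\sigma$ about $o$. By Lemma~\ref{short}, each image is a subsegment with $0$--small support. It contains no whole block, so it has bounded length. Since the images cover the segment, $\abs\alpha\geq cr^2$ for large $r$, uniformly in $o$. A $\CAT(0)$ geodesic whose divergence is superlinear uniformly in the base point is Morse \cite[Theorem 2.14]{CS}.

For $k=1$, this bound and Theorem~\ref{formula} give $\Div_\gamma\sim r^2$.

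Let $k\geq 2$. Define $\nu(0)=0$ and $\nu(i)=\min\{\nu(i-1)+1,\lfloor\mu(i)\rfloor\}$ for $i\geq1$. The function $\nu$ increases in steps of $0$ or $1$, and $\lfloor\mu(i/2)\rfloor\leq\nu(i)\leq\mu(i)$ for $i\geq2$. Let the $i$th block of $\gamma$ be $v$ if $i\geq1$ and $\nu(i)>\nu(i-1)$, and let it be $u$ otherwise.

Each run of blocks $u$ lies in $W_U$, so $m_\gamma(r)\leq C\nu(r)$. Conversely, take an expression for $\gamma(-r)^{-1}\gamma(r)$ in the generating set of any $k$--cluster, and project it to $\gamma[-r,r]$. The images of its factors cover this segment, and they have $(k-1)$--small support. So none of them contains a whole block $v$, and each overlaps at most two such blocks. Hence $m_\gamma(r)\geq\frac12\nu(\lfloor cr\rfloor)$. Theorem~\ref{formula} now gives $\Div_\gamma\sim r^k\mu(r)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of the Main Theorem]
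(1a) Put $F(r)=f(r)/r$. This function is nondecreasing, and $cr\leq F(r)\leq Cr^2/\log r$ for large $r$. For $n$ at least some large $n_0$, put $a_n=F(2^n)-F(2^{n-1})$, and let $j_n$ be the largest integer with $36^{j_n}\leq 2^n$. The \emph{$n$th stage} consists of the following patterns of type I, separated by letters $z$:
\begin{itemize}
\item $\lfloor a_n/36^{j_n}\rfloor$ patterns with parameter $j_n$;
\item $2^n$ patterns with parameter $1$.
\end{itemize}
There are at most $C2^n/n$ patterns of the first kind, each of length $O(n)$. So the stage has length between $2^n$ and $C2^n$. Its total weight lies between $a_n+2^n$ and $a_n+36\cdot2^n$. Hence the total weight of the stages up to the $n$th is comparable to $F(2^n)$.

Let $\gamma$ be the pattern geodesic that runs through these stages in order in the positive direction, and uses only type I patterns with parameter $1$ in the negative direction. By Proposition~\ref{upperX}, $\gamma$ is Morse and $\Div_\gamma(r)\leq CrF(Cr)$ for large $r$.

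For the lower bound, let $\rho$ be a large integer. Let $n$ be the largest index such that the stages up to the $n$th, and the following letter $z$, lie in $\gamma[0,\rho]$. Then $c\rho\leq 2^n\leq\rho$, so every pattern in these stages has weight at most $\rho$. Summing Proposition~\ref{lowerX}(1) over these patterns gives $\Div_\gamma(4\rho)\geq c\rho F(c\rho)$. Therefore $\Div_\gamma\sim f$.

(1b) In the negative direction, use only type I patterns with parameter $1$. Build the positive half of $\gamma$ by alternating two steps.

First, append a pattern of type II whose parameter $j$ is so large that the path built so far, followed by $z$, has length at most $\rho=j^2$. This is possible because the pattern has length $O(j)$. By Proposition~\ref{lowerX}(2),
\[\Div_\gamma(4\rho)\geq c\rho^{d+1}/(\log\rho)^d,\]
however $\gamma$ is continued.

Second, choose $r$ larger than both the length and the total weight of the path built so far. Append type I patterns with parameter $1$ until the length exceeds $2r$. By Proposition~\ref{upperX}, $\Div_\gamma(r)\leq Cr^2$, however $\gamma$ is continued.

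The resulting pattern geodesic is Morse and has both of the required properties.

(2) Let $\gamma$ be a Morse geodesic in $W$. If its level is infinite, then its divergence dominates $e^r$ by Theorem~\ref{formula}. Suppose that its level $k$ is finite. Morse geodesics have at least quadratic divergence, so $k\geq 1$. A member of $\cT_k$ containing $\supp\gamma$ is new, so $k\leq h$.

If $k=1$, then $r^2\preceq\Div_\gamma\sim r\,m_\gamma(r)\preceq r^2$. If $k\geq 2$, then $\Div_\gamma\sim r^k\mu(r)$ with $\mu=\max\{1,m_\gamma/2\}$. Conversely, all the listed functions occur by Proposition~\ref{realize}.

Finally, $W$ has polynomial divergence exactly when its hypergraph index is finite, and the degree is then one more than the index \cite[Theorem A and Corollary B]{L2}. In that case the index is the least $k$ with $S\in\cT_k$, which is $h$. Every geodesic then has finite level, so the spectrum contains no further functions.
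\end{proof}

\end{document}
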